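\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Kbb}{{\mathbb{K}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cSd}{{\mathcal S^\vee}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Degrees of projections of rank loci from sparse and random sets of entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d_{n,r,S}$ be the degree of the projection of the variety of $n\times n$ matrices of
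rank $\le r$ from the span of a set $S$ of entries. Formulas for this number have been
available only for special sets~$S$. We prove that, with exponentially small relative error,
it equals the degree of the rank locus itself, which is given by MacMahon's formula. This
holds for {\em every\/} $S$ with at most $(n-r)^2/8n$ entries in each row and column, provided
that $(n-r)^2\gg n\log n$; the constant $1/8$ cannot be raised beyond~$1$. It also holds for
{\em almost every\/} $S$ that omits $Crn\log(en/r)$ or more entries; this is optimal up to the
logarithm. By contrast, computing $d_{n,r,S}$ exactly is $\#P$-hard, already for $r=3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\sigma_{n,r}\subseteq \Pbb^{n^2-1}$ be the variety of complex $n\times n$ matrices of
rank at most~$r$, where $1\le r<n$, and put $k=n-r$. Its degree is
\begin{equation}\label{eq:M}
M_{n,k}=\prod_{i,j=1}^k\frac{n+j-i}{i+j-1}\quad,
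\end{equation}
MacMahon's number of plane partitions in a $k\times k\times r$ box. A set $S$ of entries
spans a linear space $L_S$, and the projection $\pi_S$ from $L_S$ forgets these entries.
Following Aluffi~\cite{Alu}, we write $d_{n,r,S}$ for the degree of the image of
$\sigma_{n,r}$ multiplied by the degree of the map onto this image; it is $0$ if the
dimension drops. We study $d_{n,r,S}$ for sets $S$ with no special structure.

The problem comes from Valiant's notion of matrix rigidity~\cite{Val}. The components of the
variety of non-rigid matrices are cones over these projections, and Gesmundo, Hauenstein,
Ikenmeyer, and Landsberg~\cite{GHIL} began the study of their degrees. Aluffi expressed the
difference $M_{n,k}-d_{n,r,S}$ by means of the Segre class of $L_S\cap\sigma_{n,r}$. He
evaluated it when $S$ is a union of blocks with disjoint rows and columns, each block being
part of a row, part of a column, or part of a $2\times2$ square, and he raised the problem of
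treating arbitrary sets. Further small cases can be computed by machine~\cite{Har}. For
$|S|=k^2$ the numbers are Schubert coefficients of diagram varieties \cite{Liu,Paw}, and these
too are known for special shapes only. Work on matrix completion, such as~\cite{CT}, shows
that $d_{n,r,S}\ne0$ for suitable random $S$, and \cite{DNS} counts the points in a fiber in a
symmetric version of the problem; neither concerns the degree of the image.

The sets that matter for rigidity have many entries in every row and column, and for them the
scheme $L_S\cap\sigma_{n,r}$ can be very complicated. We show that its contribution is
nevertheless negligible. By a {\em line\/} of a matrix we mean a row or a column.

\begin{theorem}\label{thm:sparse}
If every line contains at most $k^2/8n$ entries of $S$, then $\pi_S$ maps $\sigma_{n,r}$
birationally onto its image, and
\[
1-|S|\,e^{-k^2/50n}\;\le\;\frac{d_{n,r,S}}{M_{n,k}}\;\le\;1\quad.
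\]
On the other hand, if some line contains $\ell\ge1$ entries of an arbitrary set $S$, then
$d_{n,r,S}/M_{n,k}\le k^2/n\ell$.
\end{theorem}

For $k^2\ge 150\,n\log n$, this says that the condition $d_{n,r,S}\sim M_{n,k}$ is governed,
up to a factor of~$8$, by the largest number of entries of $S$ in a line. Valiant's problem
involves $r=\varepsilon n$ and $|S|=n^{1+\delta}$ with $\delta<1$. In that range, and even for
$|S|$ a small multiple of $n^2$, we obtain that the largest degree of a component of the
variety of non-rigid matrices is asymptotic to $M_{n,k}$. (This variety does satisfy an
equation of polynomial degree~\cite{KV}.)

When the rank is small, a typical set $S$ may contain almost all of the entries.

\begin{theorem}\label{thm:random}
There are absolute constants $C,c>0$ with the following property. Let $0<q\le 1$ satisfy
\[
qn\ge C\,r\log(en/r)\quad,
\]
and place each entry in $S$ independently with probability $1-q$. Then, with probability at
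least $1-e^{-cqn}$,
\[
1-e^{-cqn}\;\le\;\frac{d_{n,r,S}}{M_{n,k}}\;\le\;1\quad.
\]
\end{theorem}

The degree vanishes if fewer than $n^2-k^2\ge rn$ entries lie outside $S$, or if $S$ contains
a whole line. So the hypothesis is optimal up to the factor $\log(en/r)$, and up to a constant
factor if $r$ is bounded. In terms of the size of $S$ we obtain a sharp threshold.

\begin{corol}\label{cor:threshold}
Fix $\varepsilon>0$ and let $r=o(n)$. If $s\le(1-\varepsilon)k^2$, then
$d_{n,r,S}\sim M_{n,k}$ for all but a fraction $o(1)$ of the sets $S$ of size $s$. If $s>k^2$,
then $d_{n,r,S}=0$ for all of them.
\end{corol}

Our last result indicates that one should not expect a practical exact formula for all~$S$.

\begin{theorem}\label{thm:hard}
Given a bipartite graph $\Gamma$ with $m$ vertices on each side and maximum degree at
most~$3$, one can construct in polynomial time a set $S$ such that $d_{5m+3,3,S}$ is the
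number of perfect matchings of $\Gamma$. Consequently, computing $d_{n,3,S}$ is $\#P$-hard.
\end{theorem}

It was observed in~\cite{Alu} that many degrees count Kekul\'e structures, that is, perfect
matchings, of benzenoid graphs. Theorem~\ref{thm:hard} attaches such a degree to every
benzenoid.

We do not compute Segre classes. Instead, we distribute the degree $M_{n,k}$ among finitely
many valuations of the function field of the rank locus, in the spirit of Rees's
formula~\cite{Rees}. Degree is lost only at valuations for which some entry of the generic
matrix is unbounded. At such a valuation we replace the generic matrix by a nearby matrix which
sweeps out a variety of much smaller degree, and the fundamental inequality of valuation theory
bounds the loss by this smaller degree (\S\ref{prelims}). A replacement based on a single
pivot gives an inequality valid for all $S$ (Theorem~\ref{thm:union}), and
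Theorem~\ref{thm:sparse} follows. Theorem~\ref{thm:random} needs larger pivots and a
description of the unbounded entries for random $S$ (\S\ref{random}).
Theorem~\ref{thm:hard} is proved in~\S\ref{exact}.

Two ranges remain open. We do not know whether Corollary~\ref{cor:threshold} holds for $r$
proportional to $n$; there our theorems reach $|S|=k^2$ only up to a constant factor. We also
do not treat the hypersurface case $|S|=k^2-1$, where the authors of~\cite{GHIL} expect the
degree to drop substantially.

\section{Preliminaries}\label{prelims}

\subsection{}
Let $X\subseteq\Abb^{n\times n}$ be the affine cone over $\sigma_{n,r}$. We write
\[
D=\dim X=n^2-k^2\quad,\qquad M=M_{n,k}\quad,\qquad \mu=k^2/n\quad,
\]
and we let $E$ be the complement of $S$. Logarithms are natural. We will use B\'ezout's
theorem in the following form: the sum of the degrees of the irreducible components of an
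intersection is at most the product of the degrees (\cite{Ful}, Example~12.3.1).

For a rational map $\psi:X\dashrightarrow\Abb^{n\times n}$ defined over $\Cbb$, let
$\delta(\psi)$ be the number of points in the preimage of a general affine subspace of
codimension $D$. Thus $\delta(\psi)=\deg\psi\cdot\deg\overline{\psi(X)}$ if $\psi$ is
generically finite, and $\delta(\psi)=0$ otherwise. If $\Lambda$ is a linear map to $\Abb^D$,
over any extension of~$\Cbb$, and $\Lambda\circ\psi$ is dominant, then
$\deg(\Lambda\circ\psi)\le\delta(\psi)$.

We regard $\pi_S$ as the map which replaces the entries in $S$ by $0$. Then
$d_{n,r,S}=\delta(\pi_S)$ (cf.~\cite{Alu}, \S2.2). In particular, $d_{n,r,S}\le M$, and
$d_{n,r,S}$ cannot increase when $S$ is enlarged.

\subsection{}
Let $\mathcal S$ be the tautological subbundle on $G(k,n)$. We put
\[
w_a=\int_{G(k,n)}c(\cSd)^{n-1}\,c_{k-a}(\cSd)\qquad(0\le a\le k)\quad,
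\]
and $w_a=0$ for $a>k$. By \cite{Alu}, Theorem~3.4, if $S$ consists of $\ell$ entries of one
line then
\begin{equation}\label{eq:onerow}
d_{n,r,S}=\sum_{a\ge\ell}w_a\quad.
\end{equation}

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item $\sum_a w_a=M$ and $\sum_a a\,w_a=\mu M$.
\item $w_0=M_{n-1,k}\le e^{-\mu}M$.
\item For $0\le a<k$, $\displaystyle \frac{w_{a+1}}{w_a}=\frac{k^2-a^2}{(a+1)(n-1-a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality is the case $\ell=0$ of~\eqref{eq:onerow}. It expresses $M$ as the sum of
the numbers $\int c_{i_1}(\cSd)\cdots c_{i_n}(\cSd)$ over $i_1+\dots+i_n=kr$. By symmetry the
average of $i_n$ in this sum is $kr/n$, so the average of $a=k-i_n$ is $\mu$.

By the dual Cauchy identity, $w_a$ is the dimension of the irreducible representation of
$GL_{n-1}$ with highest weight $(k^{r-1},a)$. Weyl's dimension formula gives (3) and
$w_0=M_{n-1,k}$. Finally, pairing the factors $(i,j)$ and $(j,i)$ in~\eqref{eq:M} shows that
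$M_{n-1,k}/M_{n,k}\le(1-1/n)^{k^2}$.
\end{proof}

\subsection{}
A {\em valued field\/} will be a field containing $\Cbb$, with a nonarchimedean absolute value
that is trivial on $\Cbb$. The absolute value of a vector or matrix is the maximum over its
entries, and {\em bounded\/} means of absolute value $\le1$. For a matrix $A$ over a valued
field, $T(A)$ denotes the set of positions of its unbounded entries.

Let $\Kbb$ be the field of complex Puiseux series in $t$, with $|t|<1$. For a matrix $A$, let
$A^t$ be obtained by multiplying the entries in $S$ by $t$. The flat limit of
$\{A^t\,|\,A\in X\}$ as $t\to0$ is a cone $X_0$ of dimension $D$. Choose a complex linear map
$H:\Abb^{n\times n}\to\Abb^D$ whose kernel meets $X_0$ only at $0$. If $A\ne0$ is a point of
$X$ over a valued extension of $\Kbb$, then after dividing $A^t$ by an entry of largest
absolute value and passing to the residue field we obtain a nonzero point of $X_0$. Therefore
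\begin{equation}\label{eq:norm}
|H(A^t)|=|A^t|\quad.
\end{equation}

Now let $\Fbb=\Kbb(X)$, let $A$ be the generic matrix, with entries in $\Fbb$, and let
$x=(x_1,\dots,x_D)=H(A^t)$. By~\eqref{eq:norm}, $x$ is a linear projection of $X$ whose kernel
meets $X$ only at $0$. Hence $[\Fbb:\Kbb(x)]=M$. Give $\Kbb(x)$ the Gauss absolute value, with
residue field $\Cbb(\bar x_1,\dots,\bar x_D)$.

\begin{defin}
A {\em branch\/} is an extension $\nu$ of this absolute value to $\Fbb$. Its {\em weight\/} is
the degree of its residue field over $\Cbb(\bar x)$. We write $A_\nu$ for the matrix $A$
regarded over the valued field $(\Fbb,\nu)$.
\end{defin}

Recall the fundamental inequality (\cite{EP}, \S3.3): in a finite field extension, the sum over
all extensions of a valuation of ramification index times residue degree is at most the degree
of the extension, with equality in residue characteristic~$0$. Here the value group is
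divisible, so all ramification indices are~$1$. Thus {\em the weights of the branches add up
to~$M$.} By~\eqref{eq:norm} we have $|A^t|_\nu=1$, so $T(A_\nu)\subseteq S$ for every branch.

\begin{prop}\label{prop:approx}
\begin{enumerate}
\item Let $\psi:X\dashrightarrow\Abb^{n\times n}$ be a rational map over $\Cbb$. The branches
satisfying $|\psi(A)-A|_\nu<1$ have total weight at most $\delta(\psi)$.
\item The difference $M-d_{n,r,S}$ is at most the total weight of the branches with
$T(A_\nu)\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1) under the weaker condition $|(\psi(A)-A)^t|_\nu<1$. Let $x'=H(\psi(A)^t)$. For a
branch satisfying this condition, $x'$ and $x$ have the same reduction. So the $x'_i$ are
algebraically independent over $\Kbb$, and $\nu$ restricts to the Gauss absolute value on
$\Kbb(x')$, with residue field $\Cbb(\bar x)$. All these branches are therefore extensions of
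a single absolute value on $\Kbb(x')$, and their residue degrees are their weights. By the
fundamental inequality, their total weight is at most $[\Fbb:\Kbb(x')]\le\delta(\psi)$.

If $T(A_\nu)=\emptyset$, then $\psi=\pi_S$ satisfies the weaker condition. These branches thus
have total weight at most $d_{n,r,S}$, and (2) follows.
\end{proof}

\section{Few entries in each row and column}\label{sparse}

\subsection{}
Fix an entry $(i,j)$, a set of rows $I\ni i$, and a set of columns $J\ni j$. Write the $j$-th
column of a matrix $A$ as $u+u'$, with $u$ supported on $I$ and $u'$ off $I$. Likewise write
the $i$-th row as $v+v'$, with $v$ supported on $J$ and $v'$ off $J$. We define
\begin{equation}\label{eq:psi1}
\psi(A)=A-\frac{u'\,v'}{A_{ij}}\quad.
\end{equation}
The degree of this map is controlled by the numbers
\[
W(\ell,m)=\sum_{a<\ell}\;\sum_{b<m}\binom{a+b}{a}\frac{w_a\,w_b}{w_0}\quad.
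\]

\begin{lemma}\label{lem:pivot}
The map~\eqref{eq:psi1} satisfies $\delta(\psi)\le W(|J|,|I|)$.
\end{lemma}

\begin{proof}
The map $\psi$ does not change row $i$ or column $j$, so it is an automorphism of the open set
$\{A_{ij}\ne0\}$. We have to bound the degree of $\psi(X)$.

The Schur complement $A'=A-(u+u')(v+v')/A_{ij}$ vanishes on row $i$ and column~$j$, and its
rank is one less than that of $A$. Since
\[
\psi(A)=A'+(uv+u'v+uv')/A_{ij}\quad,
\]
the matrices $\psi(A)$ and $A'$ induce the same linear map $\ker v\to\Cbb^n/\langle u\rangle$.
This map has the same rank as $A'$, because $u_i=v_j\ne0$. Consider then
\[
Y\subseteq\Pbb(\Cbb^J)\times\Pbb(\Cbb^I)\times\Pbb^{n^2-1}\quad,
\]
the locus of triples $(v,u,G)$ for which $G$ induces a map
$\ker v\to\Cbb^n/\langle u\rangle$ of rank $\le r-1$. It is a fiber bundle over the first two
factors, and it is irreducible of codimension $k^2$. Let $\widehat Y$ be the corresponding cone
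in $\Cbb^J\times\Cbb^I\times\Cbb^{n\times n}$. We have shown that $\overline{\psi(X)}$ is a
component of the linear section of $\widehat Y$ on which $v$ and $u$ are the indicated parts of
row $i$ and column $j$ of $G$. Hence $\delta(\psi)\le\deg\widehat Y$.

Write
\[
[Y]=\sum_{a<|J|,\;b<|I|} y_{ab}\,\alpha^a\beta^b\zeta^{k^2-a-b}
\]
in terms of the three hyperplane classes. Then $\deg\widehat Y=\sum y_{ab}$ (\cite{vdW}). The
coefficient $y_{ab}$ does not depend on $I$ and $J$, as the bundle $Y$ is restricted from
$\Pbb^{n-1}\times\Pbb^{n-1}$.

Take $I=\{i\}$ and $|J|=n$. Then $Y$ is the locus where $G$, with row $i$ replaced by~$v$, has
rank $\le r$. Choosing a $k$-plane in the kernel exhibits $Y$ as the birational image of the
zero scheme of a regular section of $\cSd(\alpha)\oplus\cSd(\zeta)^{n-1}$ on
$G(k,n)\times\Pbb^{n-1}\times\Pbb^{n^2-1}$. Therefore $y_{a0}=w_a$, and by symmetry
$y_{0b}=w_b$.

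It remains to show that $y_{ab}\,y_{00}\le\binom{a+b}{a}y_{a0}\,y_{0b}$. We may assume that
$a,b\ge1$ and $y_{ab}>0$. Take $|J|=a+1$ and $|I|=b+1$, and cut $Y$ by $D-1$ general
hyperplanes of class $\zeta$. By Bertini's theorem we obtain an irreducible variety of
dimension $a+b$, on which
\[
\zeta^{a+b}=y_{ab}\quad,\qquad \alpha^a\beta^b=y_{00}\quad,\qquad
\zeta^a\beta^b=y_{a0}\quad,\qquad \alpha^a\zeta^b=y_{0b}\quad.
\]
The reverse Khovanskii--Teissier inequality (\cite{LX}; \cite{JL}, Theorem~1.1) states that
\[
(\zeta^{a+b})\,(\alpha^a\beta^b)\le\binom{a+b}{a}(\alpha^a\zeta^b)\,(\zeta^a\beta^b)
\]
for any three nef classes on a projective variety of dimension $a+b$. This is what we need.
\end{proof}

\begin{corol}\label{cor:pivot}
Consider the branches for which $T(A_\nu)$ contains $(i,j)$, meets row $i$ only in the
columns $J$, and meets column $j$ only in the rows $I$. Their total weight is at most
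$W(|J|,|I|)$.
\end{corol}

\begin{proof}
For such a branch $u'$ and $v'$ are bounded and $|A_{ij}|_\nu>1$, so $|\psi(A)-A|_\nu<1$.
Apply Proposition~\ref{prop:approx}~(1) and Lemma~\ref{lem:pivot}.
\end{proof}

\begin{theorem}\label{thm:union}
Let $S$ be any set of entries, with $\ell_i$ entries in row $i$ and $m_j$ entries in
column~$j$. Then
\[
0\le M-d_{n,r,S}\le\sum_{(i,j)\in S}W(\ell_i,m_j)\quad.
\]
\end{theorem}

\begin{proof}
For each $(i,j)\in S$, apply Corollary~\ref{cor:pivot} with $J$ and $I$ given by the entries of
$S$ in row $i$ and in column $j$. Since $T(A_\nu)\subseteq S$, this accounts for all branches
in Proposition~\ref{prop:approx}~(2).
\end{proof}

\begin{example}
For $s$ diagonal entries, the theorem gives $d_{n,r,S}\ge M_{n,k}-sM_{n-1,k}$. These are the
first two terms of the alternating sum which computes this degree in \cite{Alu}, \S4.4.
Theorem~\ref{thm:union} may thus be viewed as a Bonferroni inequality which persists when no
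inclusion--exclusion formula is available.
\qede\end{example}

\subsection{}
We now estimate $W$.

\begin{lemma}\label{lem:W}
If $0<\Delta\le\mu/8$ and $\ell,m\le\Delta$, then
\[
W(\ell,m)\le M\,e^{-\mu}\left(\frac{16e\mu}{7\Delta}\right)^{2\Delta}\quad.
\]
\end{lemma}

\begin{proof}
Since $\Delta\le n/8$, Lemma~\ref{lem:w}~(3) gives $w_a/w_0\le(8\mu/7)^a/a!$ for $a\le\Delta$.
Using $\binom{a+b}a\le2^{a+b}$, we get
\[
W(\ell,m)\le w_0\Big(\sum_{a\le\Delta}\frac{(16\mu/7)^a}{a!}\Big)^2\quad.
\]
Now use Lemma~\ref{lem:w}~(2) and the inequality
$\sum_{a\le\Delta}y^a/a!\le(ey/\Delta)^\Delta$, valid for $0<\Delta\le y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $\Delta=\mu/8$. As $\frac14\log(128e/7)<0.98$, Lemma~\ref{lem:W} gives
$W(\ell_i,m_j)\le Me^{-\mu/50}$. The estimate for $d_{n,r,S}$ follows from
Theorem~\ref{thm:union}. If instead a line contains $\ell$ entries of $S$, then
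$d_{n,r,S}\le\sum_{a\ge\ell}w_a\le\mu M/\ell$ by~\eqref{eq:onerow} and Lemma~\ref{lem:w}~(1).

For birationality, we show that the matrices $A\in X$ such that $A-G\in X$ for some nonzero $G$
supported on $S$ form a set of dimension less than $D$. A matrix of rank $p$ is determined by
the $p$ rows and $p$ columns through an invertible submatrix. So the matrices $G$ of rank $p$
depend on at most $2p\Delta=p\mu/4$ parameters.

Fix such a $G$. If $A$ and $A-G$ lie in $X$, choose an $r$-plane $U$ containing the image of
$A$ and a $k$-plane $K\subseteq\ker(A-G)$. Then $GK\subseteq U$. Given $K$ and $U$, the matrix
$A$ agrees with $G$ on $K$ and so depends on $r^2$ parameters. The pairs $(K,U)$ with
$GK\subseteq U$ and $\dim GK=j$ have codimension $(k-j)(p-j)+jk$ in $G(k,n)\times G(r,n)$. This
is at least $kp/2$ if $j\le k/2$, and at least $k^2/2$ otherwise; in both cases it is at least
$p\mu/2$. Hence the matrices $A$ arising from all $G$ of rank $p$ form a set of dimension at
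most $2kr+r^2-p\mu/4<D$.
\end{proof}

\begin{example}
Let $n=100000$ and $r=50000$. For every $S$ with at most $3125$ entries in each line, the
degree of the projection differs from $M_{n,k}$ by less than $10^{-200}M_{n,k}$.
\qede\end{example}

\section{Random sets of entries}\label{random}

\subsection{}
In this section $S$ is as in Theorem~\ref{thm:random}, so each entry lies in $E$ independently
with probability $q$. We put
\[
\lambda=r\log(en/r)\quad,\qquad \eta=1/100\quad,
\]
and we take the constant $C$ as large as needed. We will often use that $\lambda\le qn/C$,
that $r\le\lambda$, and that $p\log(en/p)\le\lambda$ for $1\le p\le r$; in particular
$en\le e^\lambda$. Thus $n\ge C$ and $r\le n/C$.

We begin with a version for valued fields of the zero-pattern bound of R\'onyai, Babai, and
Ganapathy~\cite{RBG}, whose argument we follow. Their bound has been applied to low-rank
matrices with random support in~\cite{HHMS}.

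\begin{lemma}\label{lem:patterns}
Consider $N$ finite ordered lists of complex polynomials in $v$ variables, those in the $i$-th
list having degree at most $\delta_i$. At a point over a valued field where no list vanishes
identically, record for each list its first member of largest absolute value. The number of
different records, over all points and all valued fields, is at most
$\binom{\delta_1+\dots+\delta_N+v}{v}$.
\end{lemma}

\begin{proof}
For a record $\tau$, let $g_\tau$ be the product of the recorded polynomials, and let $x_\tau$
be a point producing it. Then $|g_{\tau'}(x_\tau)|<|g_\tau(x_\tau)|$, unless $\tau'\ge\tau$ in
every list. Given a nontrivial complex linear relation among the $g_\tau$, choose $\tau$
maximal among the records that occur in it. Evaluating at $x_\tau$ gives a contradiction. So
the $g_\tau$ are linearly independent, and they have degree at most $\sum\delta_i$.
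\end{proof}

Call a matrix $A$ over a valued field {\em admissible\/} if it has rank $\le r$ and
$T(A)\subseteq S$. All the matrices $A_\nu$ are admissible. A line is {\em heavy\/} for $A$ if
it contains more than $\eta n$ entries of $T(A)$, and {\em light\/} otherwise.

\begin{lemma}\label{lem:heavy}
With probability at least $1-e^{-\eta^2qn^2/4}$, every admissible matrix has at most
$\eta n/2$ heavy rows and at most $\eta n/2$ heavy columns.
\end{lemma}

\begin{proof}
The entries of a matrix of rank $\le r$ are quadratic polynomials $g_{ab}$ in $2rn$ variables.
By Lemma~\ref{lem:patterns}, applied to the lists $(1,g_{ab})$, the number of possible sets
$T(A)$ is at most $\binom{2n^2+2rn}{2rn}\le e^{4n\lambda}$. A given set with more than
$\eta^2n^2/2$ elements lies in $S$ with probability at most $e^{-\eta^2qn^2/2}$. So with the
stated probability $|T(A)|\le\eta^2n^2/2$ for all admissible $A$.
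\end{proof}

The results of \S\ref{sparse} take care of one class of branches, whatever $S$ is.

\begin{lemma}\label{lem:light}
The branches for which some entry of $T(A_\nu)$ lies in a light row and a light column have
total weight at most $Me^{-n/2}$.
\end{lemma}

\begin{proof}
Each such branch is covered by Corollary~\ref{cor:pivot} for some $(i,j)$, $I$, $J$ with
$|I|=|J|=\lfloor\eta n\rfloor$. There are at most $n^2(100e)^{n/50}$ such choices. We have
$0.9\,n\le\mu\le n$, so by Lemma~\ref{lem:W} with $\Delta=\eta n$ each choice contributes at
most $Me^{-0.9n}(1600e/7)^{n/50}$. The product is at most $Mn^2e^{-0.65n}\le Me^{-n/2}$.
\end{proof}

\subsection{}\label{ss:type}
Order the square submatrices of a matrix by size, then by set of rows, then by set of columns.
We include the empty submatrix, whose determinant is~$1$. The {\em pivot\/} of a matrix $G$
over a valued field is the first square submatrix $P=G_{IJ}$ whose determinant has largest
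absolute value. It has the following properties, since all entries involved are ratios of
minors of $G$ to $\det P$.
\begin{itemize}
\item[(a)] $|P^{-1}|<1$.
\item[(b)] $P^{-1}G_{I\bullet}$ and $G_{\bullet J}P^{-1}$ are bounded.
\item[(c)] The Schur complement $G-G_{\bullet J}P^{-1}G_{I\bullet}$ is bounded.
\end{itemize}

Let $A$ be admissible, and let $R$ and $R'$ be its sets of heavy rows and of heavy columns. We
say that $A$ is {\em row-heavy\/} if $T(A)$ is nonempty, every entry of $T(A)$ lies in a heavy
line, and $|R'|\le|R|\le\eta n/2$. Assume that this is the case, and put $h=|R|\ge 1$.

Let $A_{IJ}$ be the pivot of the submatrix of $A$ with rows in $R$ and columns outside $R'$.
This submatrix is unbounded, so the size $p$ of the pivot satisfies $1\le p\le\min(h,r)$. Write
\[
B=A_{\bullet J}\quad,\qquad V=A_{IJ}^{-1}A_{I\bullet}\quad,\qquad A=BV+A'\quad.
\]
Thus $A'$ vanishes on the rows $I$ and the columns $J$, and has rank $\le r-p$. We denote the
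rows of $B$ by $B_a$ and the columns of $V$ by $V_b$. Let $N$ be the set of columns outside
$R'\cup J$. Then:
\begin{itemize}
\item[(i)] $B_a$ is bounded for $a\notin R$, as its entries lie in no heavy line.
\item[(ii)] For $a\in R$ and $b\in N$, the vector $V_b$ is bounded, and $A_{ab}$ is bounded if
and only if $B_aV_b$ is. This follows from (b) and (c).
\item[(iii)] $T(A)$ has at least $\eta hn/3$ entries in $R\times N$, since
$|R'\cup J|\le\eta n/2+r\le 2\eta n/3$.
\end{itemize}

For $b\in N$, let $E_b=\{a\in R\,|\,(a,b)\in E\}$. Let $Q_b$ be the pivot of the submatrix
$B_{E_b}$ formed by the rows $E_b$ of $B$, and let $Z_b\subseteq E_b$ and $J_b\subseteq J$ be
the rows and columns of $Q_b$.

\begin{defin}
The {\em type\/} of $A$ consists of the sets $R,R',I,J$ and the pairs $(Z_b,J_b)$ for $b\in N$.
We put $z=\sum_{b\in N}|Z_b|$.
\end{defin}

For given $h$, the number of choices of $(R,R',I,J)$ is at most
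\begin{equation}\label{eq:count1}
(n+1)^{4h}\le e^{4h\lambda}\quad.
\end{equation}
Once these sets and $E$ are fixed, apply Lemma~\ref{lem:patterns} to the lists of minors of the
matrices $B_{E_b}$. These are polynomials of degree $\le p$ in the $hp$ entries of $B_R$. So
the number of choices of the pairs $(Z_b,J_b)$ is at most
\begin{equation}\label{eq:count2}
\binom{np+hp}{hp}\le(2en/h)^{hp}\le(en/p)^{2hp}\le e^{2h\lambda}\quad.
\end{equation}

\begin{prop}\label{prop:type}
The branches for which $A_\nu$ is row-heavy of a given type have total weight at most
$M\,e^{6h\lambda}(2/3)^z$.
\end{prop}

\begin{proof}
Assume that there is such a branch. For $b\in N$, write $V_b=V_b^0+V_b^1$, where $V_b^1$ is
supported on $J_b$ and is equal there to $Q_b^{-1}B_{Z_b}V_b$. Then
\begin{equation}\label{eq:V0}
B_{Z_b}V_b^0=0\quad.
\end{equation}
For $b\notin N$, put $V_b^0=V_b$ and $V_b^1=0$. Define a rational map $\psi$, depending only on
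the type, by
\[
\psi(A)_{ab}=\begin{cases}
A'_{ab}+B_aV^0_b+B_aV^1_b & a\in R\quad,\\
A'_{ab}+B_aV^0_b & a\notin R\quad.
\end{cases}
\]
For a branch of the given type, $B_{Z_b}V_b$ is bounded by (ii), so $|V_b^1|_\nu<1$ by (a).
Together with (i), this gives $|\psi(A)-A|_\nu<1$. By Proposition~\ref{prop:approx}, it
suffices to bound $\delta(\psi)$.

Let $X'$ be the variety of $(n-p)\times(n-p)$ matrices of rank $\le r-p$. It has codimension
$k^2$ and degree $M_{n-p,k}$. The open subset of $X$ where $A_{IJ}$ and all the $Q_b$ are
invertible is isomorphic to an open subset of the set of tuples $(A',B,V^0,V^1)$ with
$A'\in X'$ which satisfy the $z$ equations~\eqref{eq:V0}. (The columns of $V^0$ indexed by $J$
are constant.) Thus $\delta(\psi)$ is at most the number of isolated solutions
of~\eqref{eq:V0} together with $D$ general affine-linear equations in the entries of $\psi$.
Assign weights to the variables as follows.
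\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
variables & $A'$ & $B_a$, $a\notin R$ & $V^0$ & $B_a$, $a\in R$ & $V^1$\\ \hline
number & $(n-p)^2$ & $(n-h)p$ & $(n-p)p$ & $hp$ & $z$\\ \hline
weight & $10$ & $5$ & $5$ & $1$ & $9$\\ \hline
\end{tabular}
\end{center}
The entries of $\psi$ have weighted degree at most $10$, and the equations~\eqref{eq:V0} have
weighted degree $6$. Replace each variable of weight $w$ by a general constant plus the $w$-th
power of a new variable. The preimage of $X'$ has degree at most $10^{k^2}M_{n-p,k}$, and the
number of isolated solutions is multiplied by the product of all the weights. B\'ezout's
theorem now gives
\[
\delta(\psi)\le
\frac{10^{k^2}M_{n-p,k}\cdot10^D\cdot6^z}{10^{(n-p)^2}\cdot5^{p(2n-p)-hp}\cdot9^z}
=M_{n-p,k}\,2^{p(2n-p)}\,5^{hp}\,(2/3)^z\quad.
\]

For $k<m\le n$, formula~\eqref{eq:M} gives
\[
\frac{M_{m,k}}{M_{m-1,k}}=\binom{m+k-1}{k}\Big/\binom{m-1}{k}
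\ge\binom{2k}{k}\Big/\binom nr\ge\frac{4^{n-r}}{2n}\,e^{-\lambda}\ge4^ne^{-4\lambda}\quad.
\]
Hence $M_{n-p,k}\,4^{pn}\le Me^{4p\lambda}$. Since $p\le h$ and $p\le\lambda$, we have
$e^{4p\lambda}5^{hp}\le e^{6h\lambda}$, and the statement follows.
\end{proof}

\subsection{}
It remains to see that $z$ is large. The idea is that a small value of $z$ would yield a large
subset of $S$ described by few parameters. We rule this out by the double sampling method of
Vapnik and Chervonenkis~\cite{VC}.

\begin{prop}\label{prop:z}
There is an absolute constant $\kappa>0$ such that, with probability at least
$1-8e^{-\eta qn/15}$, every row-heavy admissible matrix satisfies $z\ge\kappa qhn$.
\end{prop}

\begin{proof}
Let $A$ be row-heavy, and let $\cO$ be the ring of bounded elements of its field. For $b\in N$,
consider
\[
\mathcal N_b=\{\xi\in\cO^J\;|\;B_{Z_b}\xi\text{ is bounded}\}\quad.
\]
By (ii), $V_b\in\mathcal N_b$. By properties (b) and (c) of $Q_b$, the number $B_a\xi$ is
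bounded for all $a\in E_b$ and $\xi\in\mathcal N_b$. By (a) and (b), the map
$\xi\mapsto(\xi_{J\smallsetminus J_b},B_{Z_b}\xi)$ identifies $\mathcal N_b$ with $\cO^p$.

A linear form attains its largest absolute value on $\cO^p$ at every general complex point.
Choose a general $g\in\Cbb^J$, and for each $b$ let $\xi_b\in\mathcal N_b$ be the vector that
agrees with $g$ outside $J_b$ and for which $B_{Z_b}\xi_b$ is a general complex vector. Then
$|B_a\xi_b|\ge|B_aV_b|$ for all $a\in R$. By (ii) and (iii), the set
\[
F=\{(a,b)\in R\times N\;|\;|B_a\xi_b|>1\}
\]
is disjoint from $E$ and has at least $\eta hn/3$ elements. Note that, for given sets $J_b$,
the numbers $B_a\xi_b$ are quadratic polynomials in $hp+p+z$ parameters: the entries of $B_R$,
of $g$, and of the $\xi_b$ in the positions $J_b$.

Choose $0<\kappa<1$ with $3\kappa\log(4e/\kappa)\le\eta/50$. Fix $(R,R',I,J)$, put
$\omega=qhn$, and let $\mathcal B$ be the event that some row-heavy admissible matrix with
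these data has $z\le\kappa\omega$. When $\mathcal B$ occurs, select such a matrix and a set $F$
as above. Let $E'$ be an independent copy of $E$, and let $U=(E\cup E')\cap(R\times N)$. By
Chernoff's bounds, $|U|>3\omega$ has probability at most $e^{-\omega/6}$; and for each $E$ in
$\mathcal B$, we have $|F\cap U|\ge\eta\omega/6$ with probability at least $1/2$ over~$E'$.

Now condition on $U$, with $|U|\le3\omega$. The set $F\cap U$ belongs to a family that depends
only on $U$, and whose size is bounded by the product of the following three numbers.
\begin{itemize}
\item The sets $Z_b$ make up a subset of $U$ with at most $\kappa\omega$ elements. This leaves
at most $(3e/\kappa)^{\kappa\omega}$ choices.
\item Given the $Z_b$, the set $J_b$ indexes the first minor of largest absolute value among
those with rows $Z_b$. As in~\eqref{eq:count2}, this leaves at most $e^{2h\lambda}$ choices.
\item Given the $J_b$, apply Lemma~\ref{lem:patterns} to the lists $(1,B_a\xi_b)$ for
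$(a,b)\in U$. There are $v\le2hr+\kappa\omega\le2\kappa\omega$ parameters, so at most
$\binom{2|U|+v}{v}\le(4e/\kappa)^{2\kappa\omega}$ sets arise.
\end{itemize}
The family therefore has at most $e^{\eta\omega/50+2h\lambda}$ members. Given $U$, its elements
lie in $E$ independently, each with probability $1/(2-q)\ge1/2$. So a given member of size at
least $\eta\omega/6$ is disjoint from $E$ with probability at most $2^{-\eta\omega/6}$. We
conclude that
\[
\Pr(\mathcal B)\le2e^{-\omega/6}+2e^{\eta\omega/50+2h\lambda}\,2^{-\eta\omega/6}\quad.
\]
For large $C$ we have $6h\lambda\le\eta\omega/50$. By~\eqref{eq:count1}, the sum of these
probabilities over all $(R,R',I,J)$ with $|R|=h$ is then at most $4e^{-\eta qhn/15}$. Summing
over $h\ge1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Assume that the conclusion of Lemma~\ref{lem:heavy} holds, and that the conclusion of
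Proposition~\ref{prop:z} holds both for $S$ and for its transpose. Let $\nu$ be a branch with
$T(A_\nu)\ne\emptyset$. Either $\nu$ is covered by Lemma~\ref{lem:light}, or $A_\nu$ is
row-heavy, or the transpose of $A_\nu$ is row-heavy. Proposition~\ref{prop:type} applies
equally with the roles of rows and columns exchanged. Combining it with the counts
\eqref{eq:count1} and~\eqref{eq:count2} and with Proposition~\ref{prop:approx}~(2), we get
\[
1-\frac{d_{n,r,S}}{M}\le e^{-n/2}+2\sum_{h\ge1}e^{12h\lambda}(2/3)^{\kappa qhn}
\le e^{-n/2}+4e^{-\kappa qn/3}
\]
for large $C$. Since $qn\ge C$, both this quantity and the probability that our assumptions
fail are at most $e^{-cqn}$, for a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Theorem~\ref{thm:random} applies with $q=\varepsilon/2$ when $n$ is large. The resulting random
set $S'$ has at least $s$ elements with probability $1-o(1)$. Conditionally on this event, a
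uniformly chosen subset $S\subseteq S'$ of size $s$ is uniformly distributed among all sets of
that size, and $d_{n,r,S'}\le d_{n,r,S}\le M$. If $s>k^2$, then $|E|<D$ and the dimension
drops.
\end{proof}

\section{Exact degrees and Kekul\'e structures}\label{exact}

\subsection{}
Let $\Gamma$ be as in Theorem~\ref{thm:hard}, and let $n=5m+3$ and $r=3$. We use three
{\em base\/} rows, one row $i$ for each vertex on the first side of $\Gamma$, and $4m$
{\em auxiliary\/} rows. Similarly, we use three base columns, one column $j$ for each vertex on
the second side, and $4m$ auxiliary columns. The complement $E$ of $S$ consists of:
\begin{itemize}
\item all entries at which a base line meets a base line or an auxiliary line;
\item for each vertex $i$, two entries of row $i$ in auxiliary columns;
\item for each vertex $j$, the entries $(i,j)$ given by the edges of $\Gamma$, together with
$4-\deg j$ entries of column $j$ in auxiliary rows.
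\end{itemize}
No auxiliary line is used twice in the last two items. Then $|E|=30m+9=D$, so $d_{n,3,S}$ is
the number of matrices of rank $\le3$ taking general prescribed values $y_{ab}$ on~$E$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Such a matrix can be written uniquely as $(u_a\cdot v_b)$, with $u_a,v_b\in\Cbb^3$ and with the
base rows given by the standard basis. The first group of entries determines the vectors of the
base columns and of all auxiliary lines, and these vectors are general. The second group
confines each $u_i$ to a general affine line, $u_i=u_i^0+x_iu_i^1$. We regard
$x=(x_1,\dots,x_m)$ as a point of $(\Pbb^1)^m$, with hyperplane classes
$\zeta_1,\dots,\zeta_m$.

Column $j$ has four entries in $E$, in rows $a_1,\dots,a_4$, and we may assume that $a_4$ is
auxiliary. If $v_j$ exists, then the $4\times4$ matrix with rows $(u_a,y_{aj})$ is singular.
Its determinant defines a divisor $\mathcal D_j$ on $(\Pbb^1)^m$, of class
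$\sum_{i\sim j}\zeta_i$; at $x_i=\infty$, the row indexed by $i$ becomes $(u_i^1,0)$. We let
$\mathcal D_j$ vary with the parameters $\theta_j=(u_{a_4},y_{a_1j},\dots,y_{a_4j})$.

We claim that no point $x$ lies on $\mathcal D_j$ for all values of $\theta_j$. The last row of
the matrix is arbitrary, so we must make the first three rows independent. The nonzero vectors
$u_{a_1},u_{a_2},u_{a_3}$ define points of $\Pbb^2$, each of which lies on a general line or is
a general point. They cannot all coincide, so the vectors satisfy at most one linear relation.
This relation cannot involve only rows with $x_i=\infty$, since the directions $u_i^1$ are
general. A general choice of the values $y_{aj}$ therefore destroys it. This proves the claim.

The parameters $\theta_j$ for different $j$ are independent. By a dimension count, the
intersection $\mathcal D_1\cap\dots\cap\mathcal D_m$ is thus finite, and it misses any given
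proper closed subset of $(\Pbb^1)^m$, for general parameters. In particular, at each of its
points all $x_i$ are finite, and $u_{a_1},u_{a_2},u_{a_3}$ are independent for every $j$. On
the open set defined by these conditions, the first three equations of column $j$ determine a
vector $v_j(x)$. The intersection is then a general fiber of the map
$x\mapsto(u_{a_4}\cdot v_j(x))_j$. Hence it is reduced, and its points correspond bijectively
to the matrices being counted. Therefore
\[
d_{n,3,S}=\int_{(\Pbb^1)^m}\;\prod_j\;\sum_{i\sim j}\zeta_i\quad,
\]
which is the number of perfect matchings of $\Gamma$. Counting perfect matchings in $3$-regular
bipartite graphs is $\#P$-complete~\cite{DL}, and this gives the last assertion.
\end{proof}

\begin{example}
The carbon skeleton of benzene is a hexagon, so $m=3$. The construction yields a set $S$ of
entries of an $18\times18$ matrix with $d_{18,3,S}=2$. The two completions of rank $3$ account
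for the two Kekul\'e structures.
\qede\end{example}

\begin{thebibliography}{HHMS}

\bibitem[Alu]{Alu} P.~Aluffi, {\em Degrees of projections of rank loci,} Exp. Math. 24 (2015);
arXiv:1408.1702.

\bibitem[CT]{CT} E.~Cand\`es and T.~Tao, {\em The power of convex relaxation: near-optimal
matrix completion,} IEEE Trans. Inform. Theory 56 (2010), 2053--2080.

\bibitem[DL]{DL} P.~Dagum and M.~Luby, {\em Approximating the permanent of graphs with large
factors,} Theoret. Comput. Sci. 102 (1992), 283--305.

\bibitem[DNS]{DNS} S.~Dewar, A.~Nixon, and B.~Smith, {\em The number of realisations of a
random graph,} arXiv:2605.18487.

\bibitem[EP]{EP} A.~Engler and A.~Prestel, {\em Valued fields,} Springer, 2005.

\bibitem[Ful]{Ful} W.~Fulton, {\em Intersection theory,} Springer, 1984.

\bibitem[GHIL]{GHIL} F.~Gesmundo, J.~Hauenstein, C.~Ikenmeyer, and J.~M.~Landsberg,
{\em Complexity of linear circuits and geometry,} Found. Comput. Math. 16 (2016);
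arXiv:1310.1362.

\bibitem[Har]{Har} C.~Harris, {\em Computing Segre classes in arbitrary projective varieties,}
arXiv:1511.06906.

\bibitem[HHMS]{HHMS} T.~Hall, L.~Hogben, R.~Martin, and B.~Shader, {\em Expected values of
parameters associated with the minimum rank of a graph,} arXiv:1605.05692.

\bibitem[JL]{JL} C.~Jiang and Z.~Li, {\em Algebraic reverse Khovanskii--Teissier inequality via
Okounkov bodies,} arXiv:2112.02847.

\bibitem[KV]{KV} M.~Kumar and B.~L.~Volk, {\em A polynomial degree bound on equations of
non-rigid matrices and small linear circuits,} arXiv:2003.12938.

\bibitem[Liu]{Liu} R.~I.~Liu, {\em Specht modules and Schubert varieties for general diagrams,}
Ph.D. thesis, MIT, 2010.

\bibitem[LX]{LX} B.~Lehmann and J.~Xiao, {\em Correspondences between convex geometry and
complex geometry,} arXiv:1607.06161.

\bibitem[Paw]{Paw} B.~Pawlowski, {\em Cohomology classes of interval positroid varieties and a
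conjecture of Liu,} Electron. J. Combin. 25 (2018).

\bibitem[RBG]{RBG} L.~R\'onyai, L.~Babai, and M.~Ganapathy, {\em On the number of zero-patterns
of a sequence of polynomials,} J. Amer. Math. Soc. 14 (2001), 717--735.

\bibitem[Rees]{Rees} D.~Rees, {\em Degree functions in local rings,} Proc. Cambridge Philos.
Soc. 57 (1961), 1--7.

\bibitem[Val]{Val} L.~Valiant, {\em Graph-theoretic arguments in low-level complexity,} Lecture
Notes in Comput. Sci. 53, Springer, 1977, 162--176.

\bibitem[VC]{VC} V.~Vapnik and A.~Chervonenkis, {\em On the uniform convergence of relative
frequencies of events to their probabilities,} Theory Probab. Appl. 16 (1971), 264--280.

\bibitem[vdW]{vdW} B.~L.~van der Waerden, {\em On varieties in multiple-projective spaces,}
Indag. Math. 40 (1978), 303--312.

\end{thebibliography}

\end{document}
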